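\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hull}{\overline{\mathcal{F}}}
\newcommand{\Kb}{\mathbf{K}^{b}}
\newcommand{\Db}{\mathbf{D}^{b}}
\newcommand{\DAb}{\mathbf{D}^{b}_{\mathcal{A}}}
\newcommand{\Acb}{\mathbf{Ac}^{b}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\inflation}{\rightarrowtail}
\newcommand{\deflation}{\twoheadrightarrow}
\newcommand{\dq}{{/\mkern-6mu/}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
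\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Derived localization of exact categories]{A short proof of the derived localization theorem for (one-sided) exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrard and van Roosmalen proved that dividing an exact or one-sided exact category by a percolating subcategory induces a Verdier localization of bounded derived categories.

We give a short proof in the original generality. It has two steps: (i) since filtered colimits are exact, a calculus of right fractions on an additive category induces a Verdier localization of bounded homotopy categories; (ii) by dimension shifting, a one-sided exact category and its exact hull have the same bounded derived category. In both steps, only morphisms out of stalk complexes have to be computed.
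\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $\cA$ is a Serre subcategory of an abelian category $\cE$, then $\Db(\cE/\cA)$ is a Verdier quotient of $\Db(\cE)$ (see \cite[theorem~3.2]{Miyachi}). Schlichting obtained an analogue for s-filtering subcategories of exact categories (see \cite[proposition~2.6]{Schlichting}).

Henrard and van Roosmalen extended this theory to percolating subcategories \cite{HRloc,HRder}. In their setting, inverting the weak isomorphisms attached to $\cA$ gives a category $\cE/\cA$ which may be exact on one side only. The exact quotient $\cE\dq\cA$ is the exact hull of $\cE/\cA$. The purpose of this paper is to give a simpler proof of their main result, \cite[theorem~1.1]{HRder}.

\begin{theorem}\label{theorem:Exact}
For every exact category $\cE$ and every inflation- or deflation-percolating subcategory $\cA$, the quotient functor induces a Verdier localization sequence
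\[\DAb(\cE)\to\Db(\cE)\to\Db(\cE\dq\cA).\]
\end{theorem}

The first term denotes the smallest thick subcategory of $\Db(\cE)$ containing $\cA$. As in \cite{HRder}, we treat the functors $\cE\to\cE/\cA$ and $\cE/\cA\to\cE\dq\cA$ separately.

\subsection{Inverting the weak isomorphisms}

The first functor is the subject of \cite[theorem~1.4]{HRder}, which we prove in section~\ref{section:Localization}. It allows $\cE$ itself to be one-sided exact.

\begin{theorem}\label{theorem:OneSided}
Let $\cA$ be a deflation-percolating subcategory of a deflation-exact category $\cE$.
\begin{enumerate}
\item The functor $\Db(\cE)\to\Db(\cE/\cA)$ is a Verdier localization.
\item If $\cE$ satisfies $\mathbf{R0}^*$, its kernel is $\DAb(\cE)$.
\end{enumerate}
\end{theorem}

The proof in \cite[sections~4 and~5]{HRder} follows Miyachi and Schlichting. It lifts the percolation axioms to categories of complexes, rectifies complexes and chain maps over $\cE/\cA$, and finds the kernel by an induction along zig-zags, with a further argument for direct summands.

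We replace these steps by one statement about additive categories (proposition~\ref{proposition:Fractions}): for a right multiplicative system $S$, the category $\Kb(\cE[S^{-1}])$ is obtained from $\Kb(\cE)$ by killing the cones of $S$. Under $\mathbf{R0}^*$, the derived category is obtained by killing the conflations. These two operations commute, which gives the localization and its kernel together.

\subsection{Passing to the exact hull}

In section~\ref{section:Hull}, we prove the following statement, which is \cite[theorem~1.3(2)]{HRder}.

\begin{theorem}\label{theorem:Hull}
If $\cF$ is deflation-exact and satisfies $\mathbf{R0}^*$, the embedding into its exact hull $\hull$ induces a triangle equivalence $\Db(\cF)\to\Db(\hull)$.
\end{theorem}

The treatment in \cite[sections~3 and~7]{HRder} develops congenial roofs between arbitrary complexes, two-term presentations of the objects of $\hull$, and a realization functor. We need none of these. A single pullback shows that extension classes of positive degree are killed by deflations (lemma~\ref{lemma:Stalks}). We apply this to both $\cF$ and $\hull$ and conclude by dimension shifting.

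\subsection{Related work and prerequisites}

The three theorems are due to Henrard and van Roosmalen; our contribution is the shorter route to them. Its techniques have well-known precedents. Proposition~\ref{proposition:Fractions} is a several-object form of the flatness of Ore localization, and we do not claim it as a new fact. The Verdier quotient occurring in it was studied by Neeman and Ranicki for rings \cite{NeemanRanicki}, and by Bondarko and Sosnilo for additive categories \cite{BondarkoSosnilo}, who identify its subcategory of stalk complexes for an arbitrary set $S$. Our proof of theorem~\ref{theorem:Hull} establishes and applies a one-sided version of Keller's criterion for full faithfulness \cite[theorem~12.1]{Keller}, using Grothendieck's method of effaceable functors \cite{Grothendieck} (compare \cite[proposition~3.1.16]{BBD}).

For exact $\infty$-categories, Keller's criterion is proved in \cite{SaunierWinges,HarpazMarlowe}, and quotients are studied in \cite{Winges,HarpazMarlowe}. There the bounded derived category is a left adjoint \cite{Klemenc} and so preserves cofibres. To obtain theorem~\ref{theorem:Exact} in that way, one must also compare the $\infty$-categorical cofibre with the ordinary category $\cE\dq\cA$. The proof below uses no enhancement.

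Apart from the textbook theory of fractions and Verdier quotients, we quote two published facts. They underlie the definitions of the derived category and of the hull, and are stated in \S\ref{subsection:Derived} and \S\ref{subsection:Hull}. The theorems also presuppose that $\cE/\cA$ is deflation-exact. This fact is imported from \cite{HRloc} in \cite{HRder}; for completeness, we verify it in appendix~\ref{appendix:Quotient}.

\section{Preliminaries}

We work with small categories. A morphism $f$ is said to be \emph{killed} by a morphism $t$ if $ft=0$.

\subsection{One-sided exact categories}

\begin{definition}
Let $\cE$ be an additive category equipped with an isomorphism-closed class of kernel-cokernel pairs $X\inflation Y\deflation Z$. Such a pair is a \emph{conflation}, and consists of an \emph{inflation} and a \emph{deflation}. We call $\cE$ \emph{deflation-exact} if the following hold.
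\begin{enumerate}[label=\textbf{R\arabic*},start=0]
\item The morphism $0\to0$ is a deflation.
\item Deflations are closed under composition.
\item Pullbacks of deflations along arbitrary morphisms exist and are deflations.
\end{enumerate}
The additional axiom $\mathbf{R0}^*$ asks that every $X\to0$ be a deflation. An additive functor is \emph{exact} if it preserves conflations.
\end{definition}

By $\mathbf{R0}$ and $\mathbf{R2}$, identities are deflations. Pulling back a deflation does not change its kernel. A Quillen exact category and its opposite are both deflation-exact and satisfy $\mathbf{R0}^*$.

\subsection{Fractions and percolating subcategories}

A set $S$ of morphisms of an additive category $\cC$ is a \emph{right multiplicative system} if the following hold.
\begin{enumerate}[label=\textbf{RMS\arabic*},leftmargin=*]
\item $S$ contains the identities and is closed under composition.
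\item If $f$ and $s\in S$ have the same target, then $ft=sg$ for some $t\in S$ and some $g$.
\item If $sf=0$ with $s\in S$, then $f$ is killed by some $t\in S$.
\end{enumerate}
In this case, the localization $Q\colon\cC\to\cC[S^{-1}]$ is an additive functor between additive categories, it preserves kernels and pullbacks, and
\begin{equation}\label{equation:Fractions}
\varinjlim_{(s\colon X'\to X)\in S}\Hom_\cC(X',Y)\xrightarrow{\ \cong\ }\Hom_{\cC[S^{-1}]}(X,Y),\qquad (s,f)\mapsto Q(f)Q(s)^{-1},
\end{equation}
where the colimit is filtered (see \cite[chapter~I]{GabrielZisman}).

\begin{definition}[\cite{HRloc}]
A non-empty full subcategory $\cA$ of a deflation-exact category $\cE$ is \emph{deflation-percolating} if the following hold.
\begin{enumerate}[label=\textbf{P\arabic*}]
\item The middle term of a conflation lies in $\cA$ if and only if both outer terms do.
\item Every $X\to A$ with $A\in\cA$ factors as $X\deflation A'\to A$ with $A'\in\cA$.
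\item Suppose that $i\colon X\inflation Y$ is an inflation and that $ti$ factors through $\cA$. Then $i$ has a pushout along some deflation $X\deflation A$ with $A\in\cA$, formed by an inflation $A\inflation P$ and a deflation $p'\colon Y\deflation P$, such that $t$ factors through $p'$.
\item If $s$ is a deflation with kernel in $\cA$ and $fs$ factors through $\cA$, then so does $f$.
\end{enumerate}
The dual notion is called \emph{inflation-percolating}.
\end{definition}

An \emph{$\cA^{-1}$-inflation} is an inflation with cokernel in $\cA$, and an \emph{$\cA^{-1}$-deflation} is a deflation with kernel in $\cA$. Their finite compositions form the set $S_\cA$ of \emph{weak isomorphisms}.

\begin{lemma}[\cite{HRloc}]\label{lemma:Ore}
The set $S_\cA$ is a right multiplicative system. In $\mathbf{RMS2}$, one can choose $t$ with as many factors as $s$.
\end{lemma}

\begin{proof}
A morphism which factors through $\cA$ is killed by an $\cA^{-1}$-inflation, namely the kernel of the deflation given by $\mathbf{P2}$. By induction, it is enough to check $\mathbf{RMS2}$ and $\mathbf{RMS3}$ when $s$ has one factor.

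If $s$ is an $\cA^{-1}$-deflation, a pullback gives $\mathbf{RMS2}$. Moreover, $sf=0$ implies that $f$ factors through $\ker s\in\cA$, which gives $\mathbf{RMS3}$. If $s$ is an $\cA^{-1}$-inflation with cokernel $c$, then $cf$ is killed by an $\cA^{-1}$-inflation $t$, so that $ft$ factors through $s$. In this case $\mathbf{RMS3}$ holds because $s$ is monic.
\end{proof}

The \emph{quotient} $\cE/\cA$ is the category $\cE[S_\cA^{-1}]$, in which a sequence is a conflation if it is isomorphic to the image of a conflation of $\cE$. It is deflation-exact, and it satisfies $\mathbf{R0}^*$ if $\cE$ does (proposition~\ref{proposition:Quotient}).

\subsection{Verdier localizations}

We refer to \cite{Verdier} or \cite[\S10.2]{KashiwaraSchapira} for Verdier quotients and their two-sided calculus of fractions. For a class $\cG$ of objects of a triangulated category $\cT$, let $\langle\cG\rangle$ be the smallest strictly full triangulated subcategory containing $\cG$. We abbreviate $\cT/\langle\cG\rangle$ to $\cT/\cG$. This category has the same objects as $\cT$, and the kernel of $\cT\to\cT/\cG$ is the thick closure of $\cG$. The universal property gives
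\begin{equation}\label{equation:Commute}
(\cT/\cG)/\cH=\cT/(\cG\cup\cH)=(\cT/\cH)/\cG.
\end{equation}
A triangle functor $\Phi\colon\cT\to\cT'$ is a \emph{Verdier localization} if it induces an equivalence $\cT/\cG\to\cT'$ for some $\cG$. We then call $\ker\Phi\to\cT\to\cT'$ a \emph{Verdier localization sequence}.

The following standard lemma goes back to Beilinson \cite{Beilinson}.

\begin{lemma}\label{lemma:Generators}
Let $\Phi\colon\cT\to\cT'$ be a triangle functor, with $\cT=\langle\cG\rangle$ and $\cT'=\langle\Phi\cG\rangle$. If $\Phi$ is bijective on $\Hom(X,\Sigma^nY)$ for all $X,Y\in\cG$ and $n\in\mathbb Z$, then it is an equivalence.
\end{lemma}

\begin{proof}
The five lemma, used in each variable in turn, shows that $\Phi$ is fully faithful. Its essential image is then a triangulated subcategory containing $\Phi\cG$.
\end{proof}

\subsection{Derived categories}\label{subsection:Derived}

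We identify the objects of an additive category $\cC$ with stalk complexes in degree zero. They generate the bounded homotopy category: $\Kb(\cC)=\langle\cC\rangle$.

A complex $N^\bullet$ over a deflation-exact category $\cE$ is \emph{acyclic} if it is spliced from conflations $Z^n\inflation N^n\deflation Z^{n+1}$, for $n\in\mathbb Z$. Bazzoni and Crivei showed that the cone of a chain map between acyclic complexes is acyclic \cite[section~7]{BazzoniCrivei}. Hence, the objects of $\Kb(\cE)$ isomorphic to bounded acyclic complexes form a triangulated subcategory $\Acb(\cE)$. One sets
\[\Db(\cE)=\Kb(\cE)/\Acb(\cE),\]
and calls a morphism with cone in $\Acb(\cE)$ a \emph{quasi-isomorphism}.

\begin{remark}
In \cite{HRder}, the category $\Db(\cE)$ is also described as a full subcategory of the unbounded derived category. The two descriptions agree for the usual reason. An acyclic complex $N^\bullet$ stays acyclic when it is cut off at some $Z^n$ on the right, or on both sides. (This does not need $\mathbf{R0}^*$, as $Z^n\to0$ is a pullback of $N^n\deflation Z^{n+1}$.) A chain map $X^\bullet\to N^\bullet$ with $X^\bullet$ bounded above factors through a truncation of the first kind, and its composition with a map to a bounded complex factors through one of the second kind. In particular, a bounded complex which is homotopy equivalent to an acyclic complex is a summand of an object of $\Acb(\cE)$. By \cite[proposition~10.2.6]{KashiwaraSchapira}, these factorizations make the functors $\Db(\cE)\to\mathbf D^-(\cE)\to\mathbf D(\cE)$ fully faithful.
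\end{remark}

\section{The localization sequence}\label{section:Localization}

In this section, we describe both $\Kb(\cE/\cA)$ and $\Db(\cE)$ as quotients of $\Kb(\cE)$ by explicit short complexes. Theorem~\ref{theorem:OneSided} then follows from \eqref{equation:Commute}.

\subsection{Homotopy categories and fractions}

\begin{proposition}\label{proposition:Fractions}
Let $S$ be a right multiplicative system in an additive category $\cC$, and put $\cone(S)=\{\cone(s)\mid s\in S\}$. The localization functor $Q$ induces a triangle equivalence
\[\Phi\colon\Kb(\cC)/\cone(S)\to\Kb(\cC[S^{-1}]).\]
\end{proposition}

\begin{proof}
The functor $\Phi$ exists because the cone of an isomorphism is contractible. Write $\cT$ for its source. Fix $X\in\cC$, and consider the following maps, which are natural in $Y^\bullet\in\Kb(\cC)$:
\[
L(Y^\bullet):=\varinjlim_{(s\colon X'\to X)\in S}\Hom_{\Kb(\cC)}(X',Y^\bullet)
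\xrightarrow{\ \alpha\ }\Hom_\cT(X,Y^\bullet)
\xrightarrow{\ \Phi\ }\Hom_{\Kb(\cC[S^{-1}])}(X,QY^\bullet).
\]
Here $\alpha(s,f)=fs^{-1}$. For a stalk complex $X'$, we have $\Hom_{\Kb(\cC)}(X',Y^\bullet)=H^0\Hom_\cC(X',Y^\bullet)$, and likewise over $\cC[S^{-1}]$. As $H^0$ commutes with filtered colimits, \eqref{equation:Fractions} shows that $\Phi\alpha$ is bijective.

The map $\alpha$ is surjective. Indeed, write a morphism $X\to Y^\bullet$ of $\cT$ as a fraction $t^{-1}g$, where $t$ has its cone in $\langle\cone(S)\rangle$. Then $Q(t)$ is invertible, so $L(t)$ is bijective by the naturality of $\Phi\alpha$. Choose $x\in L(Y^\bullet)$ with $L(t)(x)=(1_X,g)$. Applying $\alpha$ gives $t\,\alpha(x)=g$, that is, $\alpha(x)=t^{-1}g$.

It follows that $\Phi$ is bijective on $\Hom_\cT(X,Y^\bullet)$. Stalk complexes generate both categories, so lemma~\ref{lemma:Generators} applies.
\end{proof}

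\subsection{Conflations as relations}

Let $\Con(\cE)$ be the class of conflations of $\cE$, viewed as three-term complexes. The next lemma is proved just as for exact categories.

\begin{lemma}\label{lemma:Conflations}
If $\cE$ is deflation-exact and satisfies $\mathbf{R0}^*$, then $\Acb(\cE)=\langle\Con(\cE)\rangle$, and every conflation extends to a triangle in $\Db(\cE)$.
\end{lemma}

\begin{proof}
By $\mathbf{R0}^*$, a conflation $X\xrightarrow{i}Y\to Z$ is an acyclic complex. Up to sign, it is the cone of the canonical map $\cone(i)\to Z$. This map is thus a quasi-isomorphism, which gives the triangle.

Let $N^\bullet$ be acyclic and, after shifting, supported in degrees $0,\dots,b$. We show that $N^\bullet\in\langle\Con(\cE)\rangle$ by induction on $b$. If $b=0$, then $N^\bullet=0$. Otherwise, consider the chain map
\[\xymatrix@R=1.4em{
N^0\ar[r]\ar[d]&N^1\ar[r]\ar@{->>}[d]&N^2\ar[r]\ar@{=}[d]&N^3\ar[r]\ar@{=}[d]&\cdots\\
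0\ar[r]&Z^2\ar[r]&N^2\ar[r]&N^3\ar[r]&\cdots
}\]
Its target is a shorter acyclic complex. The identity components contribute a contractible, degreewise split subcomplex to its cone. Up to shift and sign, the quotient by this subcomplex is the conflation $N^0\inflation N^1\deflation Z^2$. Thus the target and the cone lie in $\langle\Con(\cE)\rangle$, and so does $N^\bullet$.
\end{proof}

\subsection{Proof of the one-sided theorem}

\begin{proof}[Proof of theorem~\ref{theorem:OneSided}]
Put $\cG=\cone(S_\cA)$. By lemma~\ref{lemma:Ore} and proposition~\ref{proposition:Fractions}, the functor $Q$ induces an equivalence $\Kb(\cE)/\cG\simeq\Kb(\cE/\cA)$. Hence, if $\cH$ is any class of objects of $\Kb(\cE)$ with $\langle Q\cH\rangle=\Acb(\cE/\cA)$, then $Q$ induces an equivalence
\begin{equation}\label{equation:Main}
(\Kb(\cE)/\cH)/\cG=(\Kb(\cE)/\cG)/\cH\xrightarrow{\ \simeq\ }\Db(\cE/\cA).
\end{equation}
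\begin{enumerate}
\item Take for $\cH$ the preimage of $\Acb(\cE/\cA)$. It contains $\Acb(\cE)$, since $Q$ is exact. The left-hand side of \eqref{equation:Main} is therefore $\Db(\cE)/(\cG\cup\cH)$.
\item Up to isomorphism, the conflations of $\cE/\cA$ are the images of those of $\cE$. By lemma~\ref{lemma:Conflations}, we may thus take $\cH=\Con(\cE)$, and \eqref{equation:Main} becomes $\Db(\cE)/\cG\simeq\Db(\cE/\cA)$.

It remains to see that $\langle\cG\rangle=\langle\cA\rangle$ in $\Db(\cE)$. Each $A\in\cA$ is the cone of the weak isomorphism $0\inflation A$. Conversely, by lemma~\ref{lemma:Conflations}, the cone of an $\cA^{-1}$-inflation is isomorphic to its cokernel, and the cone of an $\cA^{-1}$-deflation to the suspension of its kernel. By the octahedral axiom, compositions of such morphisms have their cones in $\langle\cA\rangle$.\qedhere
\end{enumerate}
\end{proof}

\section{The derived category of the exact hull}\label{section:Hull}

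Throughout this section, $\cF$ is a deflation-exact category satisfying $\mathbf{R0}^*$. We first study the morphisms between stalk complexes in $\Db(\cF)$. The resulting lemma serves both to construct $\hull$ and to compare the two derived categories.

\subsection{Morphisms between stalk complexes}

The first two assertions below are contained in \cite[theorem~1.2]{HRder}, and the pullback in our proof also occurs in the construction of congenial roofs there.

\begin{lemma}\label{lemma:Stalks}
Let $X,Y\in\cF$.
\begin{enumerate}
\item For $n<0$, we have $\Hom_{\Db(\cF)}(X,\Sigma^nY)=0$.
\item The map $\Hom_\cF(X,Y)\to\Hom_{\Db(\cF)}(X,Y)$ is bijective.
\item For $n>0$, every morphism $X\to\Sigma^nY$ in $\Db(\cF)$ is killed by a deflation of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\colon W^\bullet\to X$ be a quasi-isomorphism. It fits into a triangle $W^\bullet\to X\xrightarrow{u}N^\bullet\to\Sigma W^\bullet$ in $\Kb(\cF)$ with $N^\bullet$ acyclic, and $u$ is given by a morphism $X\to Z^0$. Pulling back $Z^{-1}\inflation N^{-1}\deflation Z^0$ along this morphism gives a conflation $Z^{-1}\inflation P^0\deflation X$. By splicing, we obtain a bounded complex
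\[P^\bullet=(\cdots\to N^{-3}\to N^{-2}\to P^0\to0\to\cdots),\]
with $P^0$ in degree zero, and a quasi-isomorphism $p\colon P^\bullet\to X$ whose component $p^0$ is a deflation. The projection $P^0\to N^{-1}$ and the maps $(-1)^k\colon P^{-k}\to N^{-k-1}$, for $k\geq1$, form a null-homotopy of $up$. Hence $p$ factors through $s$ in $\Kb(\cF)$.

Consequently, every morphism $e\colon X\to\Sigma^nY$ in $\Db(\cF)$ can be written as $fp^{-1}$, with $p$ of the above form and $f\colon P^\bullet\to\Sigma^nY$ a chain map.
\begin{enumerate}
\item If $n<0$, then $P^{-n}=0$ and so $f=0$.
\item If $n=0$, then $f^0$ vanishes on $Z^{-1}$. Thus $f=gp$ for some $g\colon X\to Y$ in $\cF$, and $e=g$. If a morphism $g\colon X\to Y$ of $\cF$ vanishes in $\Db(\cF)$, then it is killed in $\Kb(\cF)$ by some quasi-isomorphism $s$, and hence by some $p$. As $P^1=0$, this means that $gp^0=0$, so that $g=0$.
\item If $n>0$, then $f$ vanishes on the subcomplex $P^0$ of $P^\bullet$, and therefore $ep^0=0$.\qedhere
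\end{enumerate}
\end{proof}

\subsection{The derived equivalence}\label{subsection:Hull}

\begin{definition}[{\cite[section~7]{HRder}}]
The \emph{exact hull} $\hull$ is the smallest strictly full, extension-closed subcategory of $\Db(\cF)$ containing $\cF$. Its conflations are the sequences in $\hull$ which extend to triangles of $\Db(\cF)$.
\end{definition}

By a theorem of Dyer (see \cite{Dyer} or \cite[proposition~2.5]{Jorgensen}), the triangles define a Quillen exact structure on any full, additive, extension-closed subcategory of a triangulated category on which $\Hom(-,\Sigma^{-1}-)$ vanishes. The vanishing holds on $\cF$ by lemma~\ref{lemma:Stalks}(1), and passes to extensions in each variable. Thus $\hull$ is exact. The functor $\cF\to\hull$ is fully faithful by lemma~\ref{lemma:Stalks}(2) and exact by lemma~\ref{lemma:Conflations}. Applied degreewise, it gives a triangle functor $J\colon\Db(\cF)\to\Db(\hull)$.

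\begin{lemma}\label{lemma:Refinement}
Let $q\colon W\deflation X$ be a deflation of $\hull$ with $X\in\cF$. Then some deflation $P\deflation X$ of $\cF$ factors through $q$.
\end{lemma}

\begin{proof}
Consider the class of objects $K\in\Db(\cF)$ such that every morphism from an object of $\cF$ to $\Sigma K$ is killed by a deflation of $\cF$. It contains $\cF$ by lemma~\ref{lemma:Stalks}(3).

This class is closed under extensions. Indeed, let $K'\to K\to K''\to\Sigma K'$ be a triangle with $K'$ and $K''$ in the class, and let $e\colon T\to\Sigma K$ with $T\in\cF$. A deflation $p_1$ kills the composition $T\to\Sigma K''$, so that $ep_1$ lifts to $\Sigma K'$. A second deflation $p_2$ kills the lift. Then $ep_1p_2=0$, and $p_1p_2$ is a deflation by $\mathbf{R1}$.

The class therefore contains $\hull$. Now $q$ lies in a triangle $K\to W\to X\to\Sigma K$ with $K\in\hull$, and a deflation which kills $X\to\Sigma K$ factors through $q$.
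\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:Hull}]
The objects of $\hull$ are built from those of $\cF$ by successive conflations, and these give triangles in $\Db(\hull)$. So $\cF$ generates $\Db(\hull)$ as well as $\Db(\cF)$. Fix $Y\in\cF$. By lemma~\ref{lemma:Generators}, it is enough to prove that
\[J\colon E^n(X):=\Hom_{\Db(\cF)}(X,\Sigma^nY)\longrightarrow\overline E{}^n(X):=\Hom_{\Db(\hull)}(X,\Sigma^nY)\]
is bijective for all $X\in\cF$ and $n\in\mathbb Z$. For $n\leq0$, this follows from lemma~\ref{lemma:Stalks}, applied to $\cF$ and to $\hull$.

For $n>0$, we use induction. A conflation $K\inflation P\xrightarrow{p}X$ of $\cF$ gives a commutative diagram with exact rows
\[\xymatrix@R=1.6em{
E^{n-1}(P)\ar[r]\ar[d]^{\cong}&E^{n-1}(K)\ar[r]\ar[d]^{\cong}&E^n(X)\ar[r]^{p^*}\ar[d]^{J}&E^n(P)\ar[d]\\
\overline E{}^{n-1}(P)\ar[r]&\overline E{}^{n-1}(K)\ar[r]&\overline E{}^n(X)\ar[r]^{p^*}&\overline E{}^n(P).
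}\]
Hence $J$ restricts to a bijection between the kernels of the two maps $p^*$. Every element of $E^n(X)$ lies in such a kernel for a suitable $p$, by lemma~\ref{lemma:Stalks}(3), so $J$ is injective. Every element of $\overline E{}^n(X)$ is killed by a deflation of $\hull$, by the same lemma, and thus by a deflation $p$ of $\cF$, by lemma~\ref{lemma:Refinement}. So $J$ is surjective.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem~\ref{theorem:Exact}]
Passing to opposite categories if necessary, we may assume that $\cA$ is deflation-percolating. Both $\cE$ and $\cF=\cE/\cA$ satisfy $\mathbf{R0}^*$, and $\cE\dq\cA=\hull$. In the composition
\[\Db(\cE)\to\Db(\cE/\cA)\to\Db(\cE\dq\cA),\]
the first functor is a Verdier localization with kernel $\DAb(\cE)$ by theorem~\ref{theorem:OneSided}, and the second is an equivalence by theorem~\ref{theorem:Hull}.
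\end{proof}

\appendix
\section{The conflation structure of the quotient}\label{appendix:Quotient}

Let $\cA$ be a deflation-percolating subcategory of a deflation-exact category $\cE$. We check that $\cE/\cA$ is deflation-exact, relying only on lemma~\ref{lemma:Ore}. The results of this appendix are due to Henrard and van Roosmalen \cite{HRloc}, and we claim no novelty for the verification. It is the only place where $\mathbf{P3}$ and $\mathbf{P4}$ are used.

Since pushouts preserve cokernels, $\mathbf{P3}$ has the following consequence. If $X\xrightarrow{i}Y\xrightarrow{p}Z$ is a conflation and $ti$ factors through $\cA$, then there are factorizations
\begin{equation}\label{equation:P3}
p=rp',\qquad t=t'p',
\end{equation}
where $p'\colon Y\deflation P$ is a deflation and $r\colon P\deflation Z$ is an $\cA^{-1}$-deflation. Recall also that $Q$ preserves pullbacks, so that if it inverts a morphism, it inverts the pullbacks of that morphism.

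\begin{lemma}\label{lemma:Lifting}
\leavevmode
\begin{enumerate}
\item If $Q(f)=0$, then $f$ factors through $\cA$.
\item Given a deflation $p\colon Y\deflation Z$ and a weak isomorphism $s\colon Y'\to Y$, we have $psu=vp''$ for some deflation $p''$ and some morphisms $u,v$ inverted by $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We have $fs=0$ for some $s\in S_\cA$. Thus $fs$ factors through $\cA$, and we remove the factors of $s$ one at a time. An $\cA^{-1}$-deflation is removed by $\mathbf{P4}$. An $\cA^{-1}$-inflation is removed by \eqref{equation:P3}, because $Z\in\cA$ implies $P\in\cA$ by $\mathbf{P1}$.
\item If $s$ is an $\cA^{-1}$-deflation, take $p''=ps$. If $s$ is an $\cA^{-1}$-inflation, apply \eqref{equation:P3} to its cokernel $t$, and choose an $\cA^{-1}$-inflation $w$ killing $t'$. Form the pullback square $p'w'=wp''$. Then $tw'=0$, so $w'=su$ for some $u$, and $psu=(rw)p''$.

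In general, write $s=s_1s_2$, where $s_1$ has one factor, and choose $ps_1u_1=v_1p_1$ as above. Lemma~\ref{lemma:Ore} gives $s_2g=u_1s_2'$, where $s_2'$ has fewer factors than $s$; note that $Q(g)$ is invertible. By induction, $p_1s_2'u_2=v_2p''$, and then $ps(gu_2)=(v_1v_2)p''$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{proposition:Quotient}
The category $\cE/\cA$ is deflation-exact. It satisfies $\mathbf{R0}^*$ if $\cE$ does.
\end{proposition}

\begin{proof}
Let $(i,p)$ be a conflation of $\cE$. We know that $Q(i)$ is a kernel of $Q(p)$, and we show that $Q(p)$ is a cokernel of $Q(i)$. For this, we may replace $p$ by any deflation with an isomorphic image under $Q$.

Suppose that $\phi\,Q(i)=0$. Applying lemma~\ref{lemma:Lifting}(2) to a denominator of $\phi$, we may assume that $\phi=Q(t)$. Then $ti$ factors through $\cA$ by lemma~\ref{lemma:Lifting}(1), and \eqref{equation:P3} gives $\phi=Q(t')Q(r)^{-1}Q(p)$. For uniqueness, suppose that $\psi\,Q(p)=0$. Pulling $p$ back along a denominator of $\psi$, we may assume that $\psi=Q(f)$. Then $fps=0$ for some $s\in S_\cA$, and lemma~\ref{lemma:Lifting}(2) gives $fvp''=0$. Hence $fv=0$ and $\psi=0$.

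Axioms $\mathbf{R0}$ and $\mathbf{R0}^*$ pass directly to the quotient. For $\mathbf{R2}$, the pullback of $Q(p)$ along $Q(f)Q(s)^{-1}$ is $Q(s)Q(p_f)$, where $p_f$ is the pullback of $p$ along $f$.

For $\mathbf{R1}$, a composition of two deflations is isomorphic to $Q(p)\,\phi\,Q(q)$, where $p,q$ are deflations of $\cE$ and $\phi$ is invertible. Write $\phi^{-1}=Q(f)Q(s)^{-1}$, choose $psu=vp''$ by lemma~\ref{lemma:Lifting}(2), and pull $q$ back along $fu$ to get $qg=(fu)q''$. Then $Q(g)$ is invertible, $p''q''$ is a deflation, and
\[Q(p)\,\phi\,Q(q)\,Q(g)=Q(psuq'')=Q(v)\,Q(p''q'').\qedhere\]
\end{proof}

\end{document}
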